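# Persistence of Gaussian Stationary Processes with Discrete-Time Sampling: The Size of the Sampling Error and an Exact Solution

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the persistence exponent $\theta_D$ of a Gaussian stationary process $X(T)$ observed only at the times $T=n\Delta$, and its approach to the continuum exponent $\theta$. Under a mild condition on the spectrum, we prove that $\theta-\theta_D$ lies between two constant multiples of the root-mean-square value of $X(\Delta)-2X(0)+X(-\Delta)$. No Markov property or independence of intervals is assumed. The error is of order $\Delta^{1/2}$ for the random walk and $\Delta^2$ for diffusion in any dimension. For the randomly accelerated particle it is of order $\Delta^{3/2}$, so the linear law predicted by the Independent Interval Approximation is incorrect. For diffusion in two dimensions we solve both the ordinary and the alternating persistence problems exactly for every $\Delta$. In particular, $\theta_D=3/16-\Delta^2/(18\pi^2)+O(\Delta^4)$.

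## I. Introduction

The probability that a fluctuating quantity keeps its sign for a long time has been studied for randomly driven particles, diffusing fields, coarsening systems and interfaces [1,2]. It typically decays as $t^{-\theta}$. In logarithmic time, $T=\ln t$, many of these systems become Gaussian stationary processes (GSPs), and the decay becomes $e^{-\theta T}$. Exact results are rare because the exponent depends on the entire correlator.

Measurements, such as those on diffusing xenon [3], see the process only at discrete times. Brief excursions are missed, so a spacing $\Delta$ in $T$ yields an exponent $\theta_D(\Delta)\le\theta$ [4]. Ehrhardt, Bray and Majumdar [5] estimated the difference with the Independent Interval Approximation (IIA). They predicted corrections of order $\Delta^{1/2}$, $\Delta$ and $\Delta^2$ for the random walk, random acceleration and diffusion respectively, and expected these powers to hold beyond the approximation. They also expanded $\rho=e^{-\theta_D\Delta}$ in powers of $a=e^{-\Delta/2}$ for the first two processes. For diffusion, a series of fourteenth order was obtained in [6]. Certain intrinsically discrete sequences can be solved exactly [7].

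Feldheim, Feldheim and Mukherjee [8] have since proved that the exponents exist for a wide class of GSPs. They also proved that $\theta_D\to\theta$ for band-limited spectra and remarked that this extends to spectra with power-law decay, but their theorem gives no rate. Square-root corrections are well understood for Brownian motion and related Markov processes [9]. For two-dimensional diffusion in continuous time, Poplavskyi and Schehr [10] found $\theta=3/16$. Rigorous asymptotics followed in [11], and the full distribution is studied in [12]. Here we determine the order of the sampling error for a general class of GSPs, and solve the two-dimensional diffusion problem at every spacing.

The paper is arranged as follows. Section II states the general law for $\theta-\theta_D$. In Section III we place the process on a ring and bound the response of its exponent to a change of spectrum. In Section IV we use that bound to compare two spacings, which proves the law. Section V applies it to random acceleration and other examples. Section VI gives the exact solution, and is independent of the preceding sections. Two appendices contain supporting estimates.

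## II. Small $\Delta$ Correction to $\theta$

Let $X(T)$ be a GSP with zero mean and correlator $C(T)=\int \frac{d\lambda}{2\pi}f(\lambda)e^{i\lambda T}$. We assume that the spectrum $f$ is continuous and strictly positive, and that for some $M\ge1$ and $0<\gamma<1$,

$$
f(\lambda')\le M\left(\frac{1+\lambda}{1+\lambda'}\right)^{1+\gamma}f(\lambda),\qquad 0\le\lambda\le\lambda'. \tag{1}
$$

This allows power laws, logarithmic corrections and exponential decay. The correlator may oscillate. Define the root-mean-square second difference

$$
w(\Delta)=\left\langle[X(\Delta)-2X(0)+X(-\Delta)]^2\right\rangle^{1/2}=[6C(0)-8C(\Delta)+2C(2\Delta)]^{1/2}. \tag{2}
$$

**Theorem 1.** *There are positive constants $c_1,c_2,\Delta_0$, depending only on $f$, such that*

$$
c_1w(\Delta)\le\theta-\theta_D(\Delta)\le c_2w(\Delta),\qquad 0<\Delta\le\Delta_0. \tag{3}
$$

Below, $c$ and $c'$ denote positive constants that depend only on $f$ and may change between lines. The symbols $\lesssim$, $\gtrsim$ and $\asymp$ denote bounds up to such constants. The spacing $h$ is always sufficiently small.

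Put $v(k)=\left(\int_0^k\lambda^4f(\lambda)\,d\lambda\right)^{1/2}$. Applying (1) below and above $k$ gives

$$
k^5f(k)\lesssim v(k)^2,\qquad v(k')\lesssim(k'/k)^{2-\gamma/2}\,v(k),\qquad 1\le k\le k'. \tag{4}
$$

Now $w(h)^2=\frac{16}{\pi}\int_0^\infty\sin^4(\lambda h/2)f(\lambda)\,d\lambda$, and $\int_k^\infty f\lesssim kf(k)$. Splitting the integral at $1/h$ and using (4), we find

$$
w(h)\asymp h^2v(1/h)\asymp w(2h),\qquad \sum_{i\ge0}w(2^{-i}h)\lesssim w(h). \tag{5}
$$

The process sampled at spacing $h$ has the folded spectrum $f_h(\lambda)=\sum_{j\in\mathbb Z}f(\lambda+2\pi j/h)$. By (1), (4) and (5),

$$
0\le f_h(\lambda)-f(\lambda)\lesssim f(1/h)\lesssim h\,w(h)^2,\qquad|\lambda|\le\pi/h. \tag{6}
$$

Appendix A deduces from [8] that $\theta_D(h)\to\theta\in(0,\infty)$. In view of (5), Theorem 1 follows by summing over successive halvings once we have shown that

$$
\theta_D(h)-\theta_D(2h)\asymp w(h). \tag{7}
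$$

## III. Persistence on a Ring

Take a ring of length $L=nh$, with sites $t\in h\mathbb Z$ modulo $L$. Its frequencies are the multiples of $2\pi/L$, modulo $2\pi/h$. We use representatives with $|t|\le L/2$ and $|\lambda|\le\pi/h$, and write $\int_\lambda$ for $L^{-1}\sum_\lambda$. Throughout, $L$ is sufficiently large given $h$.

For an even, continuous, positive function $g$, let $X$ be the Gaussian vector with covariance $\Sigma_{st}=\int_\lambda g(\lambda)e^{i\lambda(s-t)}$. The eigenvalues of $\Sigma$ are $g(\lambda)/h$. For a barrier $b=(b_t)$ define

$$
P(b)=\mathrm{Prob}\,[X(t)\ge b_t\text{ for all }t],\qquad\Phi=-\ln P,\qquad\Theta_h[g;\ell]=\frac{\Phi(\ell,\dots,\ell)}{L}.
$$

We write $\Theta_h[g]=\Theta_h[g;0]$. Appendix A shows that $\Theta_h[f_h]\to\theta_D(h)$ as $L\to\infty$.

Marginals of log-concave functions are log-concave [13], so $\Phi$ is convex. We call $F=\partial_\ell\Theta_h[g;\ell]|_{\ell=0}$ the force. By translation invariance, $\partial_t\Phi(0)=hF$ at every site, where $\partial_t=\partial/\partial b_t$.

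We need only spectra that satisfy

$$
g(\lambda)\lesssim f(\lambda)+h\,w(h)^2\quad(|\lambda|\le\pi/h),\qquad g(\lambda)\gtrsim f(\lambda)\quad(|\lambda|\le1/h). \tag{8}
$$

We call these admissible. Appendix B proves two estimates for them. First,

$$
F\lesssim1,\qquad\Theta_h[g;-K]\lesssim1/K\quad\text{for large }K. \tag{9}
$$

Second, for each $1\le k\le1/h$ there is a linear functional $D$, odd under $t\to-t$, such that

$$
\langle\|X\|_k\rangle\lesssim v(k),\qquad\text{where}\quad\|x\|_k=\max_{1/k\le|t|\le1}\frac{|x(t)-x(0)-tD(x)|}{t^2}. \tag{10}
$$

*The susceptibility.* The Hessian of $\Phi$ at $b=0$ is circulant. Denote its eigenvalues by $h\chi(\lambda)$. If $\varphi$ is the density of $X$, then $P(b)=\int_{y\ge0}\varphi(y+b)\,dy$. The Hessian is therefore $\Sigma^{-1}-\Sigma^{-1}\Sigma_+\Sigma^{-1}$, where $\Sigma_+$ is the covariance of $X$ given $X\ge0$. Together with convexity, this gives

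$$
0\le\chi(\lambda)\le1/g(\lambda). \tag{11}
$$

If $g$ depends on a parameter, the Gaussian interpolation identity $\dot P=\frac12\sum_{s,t}\dot\Sigma_{st}\partial_s\partial_tP$ [14] becomes

$$
\dot\Theta_h[g]=\frac12\int_\lambda\dot g(\lambda)\chi(\lambda)-\frac12\dot g(0)F^2. \tag{12}
$$

The rest of this section proves that, for admissible $g$,

$$
\int_\lambda\lambda^2f(\lambda)\chi(\lambda)\lesssim\frac{w(h)}{h^2},\qquad\int_\lambda\chi(\lambda)\lesssim\frac1{h\,w(h)}. \tag{13}
$$

The idea is to consider a persistent path that touches zero at one site. A large susceptibility requires large forces at nearby sites. Such forces lift the mean path so far above its fluctuations that they cannot be large after all.

*The path near a contact.* Let $\mathrm{Prob}_0$ be the law of $X$ given $X(0)=0$ and $X\ge0$, and let $m(t)=\langle X(t)\rangle_0$. This law is log-concave and symmetric under reflection, so $m$ is even. Define

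$$
Q(b)=-\partial_0P(b)=\int_{y\ge0,\ y_0=0}\varphi(y+b)\,dy,\qquad\nu_t=-\partial_t\ln Q(0).
$$

Then $m=\Sigma\nu$, and $\nu_t\ge0$ for $t\neq0$. Since $Q$ is log-concave, every $b\ge0$ with $b_0=0$ satisfies

$$
\mathrm{Prob}_0(X\ge b)=\frac{Q(b)}{Q(0)}\le\exp\Big(-\sum_t\nu_tb_t\Big). \tag{14}
$$

Differentiating $\partial_0\Phi=Q/P$ gives $\partial_0\partial_t\Phi(0)=hF(hF-\nu_t)$. Hence

$$
\chi(\lambda)=F^2L\,\delta_{\lambda,0}-F\sum_t\nu_t\cos\lambda t. \tag{15}
$$

Combining this with $m=\Sigma\nu$ and $m(0)=0$, we obtain

$$
Fm(t)=\int_\lambda g(\lambda)\chi(\lambda)(1-\cos\lambda t). \tag{16}
$$

We next average $\chi$ over a unit window. Let $\tau(\lambda)=\max(1-|\lambda|,0)$ and $\kappa(t)=\int_\lambda\tau(\lambda)\cos\lambda t$. This is the periodized Fejér kernel, so $0\le\kappa\lesssim1$ and $\kappa(0)-\kappa(t)\gtrsim\min(1,t^2)$. For $t\ne0$ put $J_t=F\nu_t\kappa(t)$, so that $0\le J_t\lesssim\nu_t$.

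For a ring frequency $p$, set $\bar\chi(p)=\int_\lambda\tau(\lambda)\chi(p+\lambda)$. Equation (15) gives

$$
\bar\chi(p)=\bar\chi(0)+F^2[\tau(p)-1]+\sum_{t\ne0}J_t(1-\cos pt).
$$

By (8) and (11), $\bar\chi(p)\lesssim1$ for $|p|\le1$. Using (9) as well, we find, uniformly in $p$,

$$
\bar\chi(p)=\sum_{t\ne0}J_t(1-\cos pt)+O(1). \tag{17}
$$

Averaging this with the weight $\tau(p)$ gives

$$
\sum_{t\ne0}J_t\min(1,t^2)\lesssim1. \tag{18}
$$

*A bound at every scale.* Let $q(r)=\sum_{0<|t|\le r}J_tt^2$. We claim that

$$
U\equiv\max_{h\le r\le1}q(r)\,v(1/r)\lesssim1. \tag{19}
$$

Fix a maximizing $r$ and put $R=1/r$. We may suppose that $U$ exceeds a large constant. Since $q\lesssim1$ by (18), this implies $R>3$.

First we bound the mean from below. All terms in (16) are nonnegative, so for $|t|\le r$,

$$
Fm(t)\gtrsim t^2\int_{1\le\lambda\le R}\lambda^2f(\lambda)\chi(\lambda)\gtrsim t^2\int_{2\le p\le R-1}p^2f(p+1)\bar\chi(p).
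$$

The second step uses $f(\lambda)\ge f(p+1)/M$ for $|\lambda-p|\le1$. In this range of $p$, (17) gives $\bar\chi(p)\ge cp^2q(r)-c'$. Over the same range,

$$
\int_pp^4f(p+1)\ge c\,v(R)^2-c',\qquad\int_pp^2f(p+1)\lesssim v(R),
$$

the latter by the Cauchy–Schwarz inequality. Since $q\lesssim1\lesssim v(R)$, it follows that $Fm(t)\ge t^2v(R)(cU-c')$. As $U$ is large and $F\lesssim1$,

$$
m(t)\gtrsim U\,v(R)\,t^2,\qquad|t|\le r. \tag{20}
$$

Next choose $k\in[R,1/h]$ with $v(k)=2v(R)$, or take $k=1/h$ if there is no such point. The sites with $0<|t|<1/k$ contribute at most $q(r)/2$ to $q(r)$. In the first case this follows from the maximality of $r$, and in the second there are no such sites. Thus the shell $\mathcal S=\{t:1/k\le|t|\le r\}$ satisfies

$$
\sum_{t\in\mathcal S}J_tt^2\ge q(r)/2. \tag{21}
$$

To control the fluctuations on $\mathcal S$ we use Hargé's inequality [15]. It states that if the law of $Y$ has a log-concave density with respect to that of a centered Gaussian vector $Z$, then $\langle\Psi(Y-\langle Y\rangle)\rangle\le\langle\Psi(Z)\rangle$ for every convex $\Psi$. Take $Z$ to be $X$ conditioned only on $X(0)=0$. The unconditioned $X$ is $Z$ plus an independent centered vector, so Jensen's inequality and (10) give

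$$
\langle\|X-m\|_k\rangle_0\le\langle\|X\|_k\rangle\lesssim v(R).
$$

Also $D(m)=0$, because $m$ is even. By (20) and Markov's inequality, for large $U$ the event

$$
\mathcal E=\{\,|X(t)-m(t)-tD(X)|\le m(t)/4\ \text{ for all }t\in\mathcal S\,\}
$$

has $\mathrm{Prob}_0(\mathcal E)\ge0.9$.

Let $s=\min_{\mathcal S}m(t)/|t|$. On $\mathcal E$, positivity of $X$ at a minimizing site and at its reflection forces $|D(X)|\le5s/4$. Under $\mathrm{Prob}_0$ the variable $D(X)$ is symmetric and log-concave, hence unimodal. Therefore

$$
\mathrm{Prob}_0(|D(X)|\le s/2)\ge\tfrac25\,\mathrm{Prob}_0(|D(X)|\le5s/4)\ge0.36.
$$

With probability at least $0.26$, both $\mathcal E$ and $|D(X)|\le s/2$ occur, and then $X\ge m/4$ throughout $\mathcal S$. Apply (14) with $b=m/4$ on $\mathcal S$ and $b=0$ elsewhere. Using (20) and (21),

$$
4\ln4\ge\sum_{t\in\mathcal S}\nu_tm(t)\gtrsim U\,v(R)\sum_{t\in\mathcal S}J_tt^2\ge U^2/2.
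$$

This proves (19).

*Derivation of (13).* Now let $k\ge1$ be arbitrary. By (19), the sites with $|t|\le1/k$ contribute $O(k^2/v(k))$ to $\sum_tJ_t\min(1,k^2t^2)$. By (19) and (4), a dyadic shell $r/2<|t|\le r$ with $1/k\le r\le1$ contributes at most

$$
\frac{4q(r)}{r^2}\lesssim\frac1{r^2v(1/r)}\lesssim\frac{k^2}{v(k)}(kr)^{-\gamma/2}.
$$

These bounds sum geometrically. The sites with $|t|>1$ contribute $O(1)$ by (18), and $1\lesssim k^2/v(k)$. Thus (17) gives $\bar\chi(p)\lesssim k^2/v(k)$ for $|p|\le k$. Since $\chi\ge0$,

$$
\int_{j-1\le|\lambda|\le j}\chi(\lambda)\lesssim\frac{j^2}{v(j)},\qquad j=1,\dots,\lceil\pi/h\rceil. \tag{22}
$$

By (4) and (5), each right-hand side is $O(1/w(h))$. Summing gives the second bound in (13). For the first, (1) shows that when $j\ge3$ and $j-1\le|\lambda|\le j$,

$$
\lambda^2f(\lambda)\frac{j^2}{v(j)}\lesssim\int_{j-2}^{j-1}\frac{p^4f(p)}{v(p)}\,dp=2[v(j-1)-v(j-2)].
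$$

The sum telescopes to $O(v(1/h))=O(w(h)/h^2)$. The first two windows contribute $O(1)$, so (13) follows.

## IV. Halving the Sampling Interval

We now prove (7). Take $n$ even and let $X$ have spectrum $f_h$. Its restriction to the even sites is the ring process with spacing $2h$ and spectrum $f_{2h}$.

*Upper bound.* We reconstruct a positive stationary process from the even sites. Smoothing with a positive kernel is also used in [8].

Take a smooth, even, nonnegative function that is positive exactly on $(-\frac34,\frac34)$. Let $\psi$ be its convolution with itself, normalized so that $\psi(0)=1$. Then $\psi$ vanishes outside $(-\frac32,\frac32)$, is bounded below on $[-1,1]$, and obeys $0\le1-\psi(x)^2\lesssim x^2$. Its Fourier transform is nonnegative, so Poisson summation gives $\phi(t)\equiv\int_\lambda\psi(h\lambda)e^{i\lambda t}\ge0$. On all sites define

$$
Y(t)=2h\sum_{s\ \mathrm{even}}\phi(t-s)X(s).
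$$

Because $\frac32<\frac\pi2$, there is no aliasing, and $Y$ is stationary with spectrum $\tilde g(\lambda)=\psi(h\lambda)^2f_{2h}(\lambda)$. If $X\ge0$ on the even sites, then $Y\ge0$ everywhere. Hence $\Theta_h[\tilde g]\le\Theta_{2h}[f_{2h}]$.

By (6), the spectra $(1-u)f_h+u\tilde g$ are admissible, uniformly for $0\le u<1$, and

$$
|f_h(\lambda)-\tilde g(\lambda)|\lesssim h^2\lambda^2f(\lambda)+h\,w(h)^2.
$$

Equations (9), (12) and (13) then give $|d\Theta_h/du|\lesssim w(h)$. The persistence probability is continuous at $u=1$, since each $Y(t)$ has positive variance. Thus

$$
\Theta_h[f_h]-\Theta_{2h}[f_{2h}]\lesssim w(h). \tag{23}
$$

*Lower bound.* Let $\mathcal N$ be the standard normal distribution function. There is a numerical constant $c_0>0$ such that

$$
\mathcal N(y)^2\le\mathcal N\big(\tfrac54(y-c_0)\big)\qquad\text{for all }y. \tag{24}
$$

Indeed, $\mathcal N(y)^2\le\mathcal N(y)$. Considering the sum of two independent normal variables also gives $\mathcal N(y)^2\le\mathcal N(\sqrt2y)$. So the continuous function $\mathcal N^{-1}(\mathcal N(y)^2)-\frac54y$ is at most $-(\sqrt2-\frac54)|y|$. It is negative at $y=0$, and hence has a negative supremum.

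Add independent Gaussian noise of standard deviation $\sigma\le w(h)$ at each site. This changes the spectrum to $f_h+h\sigma^2$. Apply the Cauchy–Schwarz inequality to the even and odd sites, which have the same law, and then use (24):

$$
\Big\langle\prod_t\mathcal N\Big(\frac{X(t)}\sigma\Big)\Big\rangle\le\Big\langle\prod_{t\ \mathrm{even}}\mathcal N\Big(\frac{X(t)}\sigma\Big)^2\Big\rangle\le\Big\langle\prod_{t\ \mathrm{even}}\mathcal N\Big(\frac{X(t)-c_0\sigma}{4\sigma/5}\Big)\Big\rangle.
$$

The first average is the persistence probability of the noisy process. The last is the probability of staying above $c_0\sigma$ on the even sites, with spectrum $g'=f_{2h}+2h(4\sigma/5)^2$. If $F'$ is the force for $g'$, convexity gives

$$
\Theta_h[f_h+h\sigma^2]\ge\Theta_{2h}[g';c_0\sigma]\ge\Theta_{2h}[g']+c_0\sigma F'. \tag{25}
$$

All spectra met while adding the noise are admissible for their spacings. Equations (9) and (11)–(13) therefore give

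$$
\Theta_h[f_h+h\sigma^2]\le\Theta_h[f_h]+\frac{c'\sigma^2}{w(h)},\qquad\Theta_{2h}[g']\ge\Theta_{2h}[f_{2h}]-c'h\sigma^2. \tag{26}
$$

In particular, $\Theta_{2h}[g']\ge\theta/2$ for small $h$ and large $L$. For a large fixed $K$, convexity and (9) now imply

$$
F'\ge\frac{\Theta_{2h}[g']-\Theta_{2h}[g';-K]}{K}\gtrsim1.
$$

Combining this with (25) and (26), and noting that $h\lesssim1/w(h)$, we get

$$
\Theta_h[f_h]-\Theta_{2h}[f_{2h}]\ge c\,\sigma-c'\sigma^2/w(h). \tag{27}
$$

Taking $\sigma$ to be a small fixed multiple of $w(h)$ makes the right-hand side $\gtrsim w(h)$. Letting $L\to\infty$ in (23) and (27) gives (7), and completes the proof of Theorem 1.

## V. Randomly Accelerated Particle and Other Examples

In logarithmic time, the process $\ddot x=\eta(t)$, with $\eta$ Gaussian white noise, becomes the noisy oscillator

$$
\ddot X+(\alpha+\beta)\dot X+\alpha\beta X=\eta(T),
$$

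with $\alpha=1/2$ and $\beta=3/2$ [5]. The spectrum is proportional to $|(\alpha+i\lambda)(\beta+i\lambda)|^{-2}$. For every stable oscillator, including the underdamped ones, it satisfies (1) and gives $w(\Delta)\asymp\Delta^{3/2}$. All these processes therefore have a sampling error of order $\Delta^{3/2}$. For random acceleration $\theta=1/4$ [16], so

$$
\tfrac14-\theta_D(\Delta)\asymp\Delta^{3/2}. \tag{28}
$$

This disproves the linear law of [5]. It also shows that $\rho(a)$ is not analytic at $a=1$, which matters for Padé extrapolations of its series.

The failure of the IIA has a simple heuristic explanation, which is not part of the proof. An excursion of duration $\Delta$ begins and ends at a speed of order $\Delta^{1/2}$. A particle leaving the origin slowly survives for a long time with a probability proportional to the square root of its speed [16]. Each of the two adjoining long intervals thus costs a factor $\Delta^{1/4}$. Treating the intervals as independent omits both factors.

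More generally, suppose that $f$ is continuous and $f(\lambda)\asymp(1+|\lambda|)^{-1-2H}$. Then (3) and (5) give

$$
\theta-\theta_D(\Delta)\asymp\begin{cases}\Delta^H,&0<H<2,\\ \Delta^2\sqrt{\ln(1/\Delta)},&H=2,\\ \Delta^2,&H>2.\end{cases} \tag{29}
$$

The process $d^nx/dt^n=\eta(t)$ has $H=n-\frac12$. Its error is of order $\Delta^{1/2}$ for the random walk and $\Delta^2$ for all $n\ge3$.

Diffusion from random initial conditions in $d$ dimensions has $C(T)=\operatorname{sech}^{d/2}(T/2)$ [2]. Its spectrum, proportional to $|\Gamma(d/4+i\lambda)|^2$, satisfies (1) by Stirling's formula. Hence $\theta-\theta_D\asymp\Delta^2$ in every dimension. The powers predicted in [5] for the random walk and for diffusion are therefore correct.

## VI. Diffusion in Two Dimensions

Let $C(T)=\operatorname{sech}(T/2)$ and $|a|=e^{-\Delta/2}$. As in [4,5], negative $a$ denotes alternating persistence. Put $\epsilon_j=(\operatorname{sgn}a)^j\operatorname{sgn}X(j\Delta)$, and let $P_n$ be the probability that $\epsilon_1=\dots=\epsilon_n=1$. Define

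$$
s_k=\frac4\pi\arctan(a^k)\quad(k\ge1),\qquad G(x)=1+2\cot\frac x2\sum_{k\ge1}s_k\sin kx. \tag{30}
$$

**Theorem 2.** *For $0<|a|<1$ the function $G$ is strictly positive. Write $\ln G(x)=\sum_{k\in\mathbb Z}d_ke^{ikx}$. Then, as $n\to\infty$,*

$$
P_n\sim G(0)^{-1/4}\exp\Big(\frac12\sum_{k\ge1}kd_k^2\Big)\,\rho(a)^n,\qquad\rho(a)=\frac12\exp\Big(\frac1{2\pi}\int_0^\pi\ln G(x)\,dx\Big). \tag{31}
$$

*Positivity.* Define

$$
\zeta(x)=\frac1{x\cosh(\pi x/\Delta)},\qquad S(x)=\sum_{j\in\mathbb Z}\zeta(x+2\pi j).
$$

The Fourier transform of $\operatorname{sech}(\pi x/\Delta)$ is $\Delta\operatorname{sech}(k\Delta/2)$. Integrating it in $k$ gives, for $a>0$ and $k\ge1$,

$$
\frac1\pi\int_{-\infty}^\infty\zeta(x)\sin kx\,dx=1-s_k.
$$

Also $\frac1{2\pi}\int_{-\pi}^\pi\cot(x/2)\sin kx\,dx=1$. Comparing Fourier coefficients, we find $2\sum_ks_k\sin kx=\cot(x/2)-2S(x)$. Changing the sign of $a$ multiplies $s_k$ by $(-1)^k$. Consequently,

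$$
G(x)=\frac{1-S(x)\sin x}{\sin^2(x/2)}\quad(a>0),\qquad G(\pi-x)=2S(x)\tan\frac x2\quad(a<0). \tag{32}
$$

For $0<x<\pi$, the series $S=\zeta(x)-\zeta(2\pi-x)+\zeta(2\pi+x)-\cdots$ alternates with decreasing terms. Thus $0<S<1/x$, and $G>0$ in both cases. At the endpoints, $G(\pi)=1$, while $G(0)$ equals $1+4\sum_kks_k>0$ for $a>0$ and $-4S'(\pi)>0$ for $a<0$.

*Reduction to a determinant.* Under $u=\tanh(T/2)$, the process is the normalized power series $\sum_k\xi_ku^k$ with independent standard normal coefficients. Matsumoto and Shirai [17] proved that for this series the mean of a product of an even number of signs, at increasing times, is the Pfaffian of the pair correlations. The pair correlations of the signs are $\frac2\pi\arcsin C(k\Delta)=|s_k|$, and odd products have mean zero.

Set $s_0=0$, $s_{-k}=-s_k$ and $A_{ij}=s_{j-i}$. Expanding $\prod_j(1+\epsilon_j)/2$ gives, for either sign of $a$,

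$$
2^nP_n=\sum_{I\subseteq\{1,\dots,n\},\ |I|\ \mathrm{even}}\operatorname{Pf}A_I. \tag{33}
$$

We sum this with a device used by Derrida, Hakim and Pasquier [18]. For even $n$, let $B_{ij}=(-1)^{i+j+1}\operatorname{sgn}(j-i)$. Its principal Pfaffians are $\operatorname{Pf}B_I=(-1)^{\sum_{i\in I}i+|I|/2}$. The standard expansion [19]

$$
\operatorname{Pf}(A+B)=\sum_{|I|\ \mathrm{even}}(-1)^{\sum_{i\in I}i-|I|/2}\operatorname{Pf}A_I\operatorname{Pf}B_{I^c}
$$

then identifies (33) with $\operatorname{Pf}(A+B)$. We have $\det B=1$, and direct multiplication shows that $B^{-1}$ is the matrix $E_{ij}=\operatorname{sgn}(i-j)$. Hence

$$
4^nP_n^2=\det(1+EA). \tag{34}
$$

This also holds for odd $n$, as one sees by appending a zero row and column to $A$.

In $(EA)_{ij}=\sum_{k=1}^n\operatorname{sgn}(i-k)s_{j-k}$, extend the sum to all integers $k$. The result is $s_{|i-j|}+2\sum_{l>|i-j|}s_l$. By (30), this equals $G_{i-j}-\delta_{ij}$, where the $G_j$ are the Fourier coefficients of $G$. Put $t_j=\sum_{l\ge j}s_l$, so that $G_j=t_j+t_{j+1}$ for $j\ge1$. The added terms sum to $t_j+t_{n+1-j}$, and so

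$$
(1+EA)_{ij}=G_{i-j}-t_j-t_{n+1-j}.
$$

This is a rank-one perturbation of the positive definite Toeplitz matrix $\mathsf T_n=(G_{i-j})$. Using its reflection symmetry, with $\mathbf t=(t_1,\dots,t_n)$ and $\mathbf 1=(1,\dots,1)$, we get

$$
4^nP_n^2=\left(1-2\,\mathbf 1\cdot\mathsf T_n^{-1}\mathbf t\right)\det\mathsf T_n. \tag{35}
$$

*Large $n$.* Since $G$ is positive and analytic, the strong Szegő theorem [20] gives

$$
\det\mathsf T_n\sim\exp\Big(nd_0+\sum_{k\ge1}kd_k^2\Big).
$$

For the other factor, write $G=G_+(z)G_+(1/z)$, with $z=e^{ix}$ and $G_+(z)=\exp(d_0/2+\sum_{k\ge1}d_kz^k)$. The function

$$
y(z)=\frac z{1+z}\left[1-\frac{G_+(-1)}{G_+(z)}\right]=\sum_{j\ge1}y_jz^j
$$

is analytic in a disc of radius greater than one. It satisfies

$$
(1+1/z)\,G\,y=G-G_+(-1)G_+(1/z).
$$

The coefficients $r_i=\sum_{j\ge1}G_{i-j}y_j$ therefore obey $r_i+r_{i+1}=G_i$ for $i\ge1$. The $t_i$ obey the same recursion and both sequences tend to zero, so $r_i=t_i$.

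Truncating the sum at $j=n$ makes an exponentially small error, and $\|\mathsf T_n^{-1}\|\le1/\min G$. Thus

$$
1-2\,\mathbf 1\cdot\mathsf T_n^{-1}\mathbf t\ \longrightarrow\ 1-2y(1)=\frac{G_+(-1)}{G_+(1)}=G(0)^{-1/2}.
$$

Substitution in (35) proves Theorem 2.

*The discrete exponent.* For $a>0$, insert (32) into (31) and use $\int_0^\pi\ln\sin(x/2)\,dx=-\pi\ln2$. For every $\Delta>0$,

$$
\theta_D(\Delta)=-\frac1{2\pi\Delta}\int_0^\pi\ln\left[1-\sum_{j\in\mathbb Z}\frac{\sin x}{(x+2\pi j)\cosh[\pi(x+2\pi j)/\Delta]}\right]dx. \tag{36}
$$

For small $\Delta$ the terms with $j\ne0$ total $O(x^2e^{-c/\Delta})$, whereas $1-\zeta(x)\sin x\gtrsim x^2$. They can thus be dropped with exponentially small error. Set $x=\Delta u/\pi$ and extend the range of $u$ to infinity, which again costs an exponentially small amount.

The identity $1-\operatorname{sech}u=(1-e^{-u})^2/(1+e^{-2u})$ gives $\int_0^\infty\ln(1-\operatorname{sech}u)\,du=-3\pi^2/8$. With $\operatorname{sinc}x=(\sin x)/x$, we obtain

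$$
\theta_D=\frac3{16}-\frac1{2\pi^2}\int_0^\infty\ln\left[1+\frac{1-\operatorname{sinc}(\Delta u/\pi)}{\cosh u-1}\right]du+O(e^{-c/\Delta}).
$$

Since $\int_0^\infty u^2(\cosh u-1)^{-1}du=2\pi^2/3$, expansion of the integrand yields

$$
\theta_D(\Delta)=\frac3{16}-\frac{\Delta^2}{18\pi^2}+O(\Delta^4). \tag{37}
$$

The limit agrees with [10,11], and the order of the correction agrees with Theorem 1. In the opposite limit, (31) gives $\rho=\frac12(1+s_1+s_2-s_1^2)+O(a^3)$. Its leading terms, $\frac12+\frac1\pi\arcsin C(\Delta)$, are the large-$\Delta$ form found in [5].

*Alternating persistence.* For $a<0$, (31) and (32) give

$$
\rho(a)=\frac12\exp\left(\frac1{2\pi}\int_0^\pi\ln[2S(x)]\,dx\right).
$$

As $\Delta\to0$, the ratio of $S(x)$ to $2e^{-\pi x/\Delta}/x$ tends to one on $(0,\pi)$. By the alternating series for $S$, this ratio lies between $(\pi-x)/(2\pi-x)$ and $1$. Dominated convergence now gives

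$$
\rho(-e^{-\Delta/2})\sim\sqrt{e/\pi}\;e^{-\pi^2/(4\Delta)},\qquad\Delta\to0. \tag{38}
$$

A nonzero continuum limit was found in [5] for random acceleration, and the same behavior was suggested for diffusion. Equation (38) shows that in two dimensions the limit is zero.

## VII. Conclusion

For every GSP with a continuous positive spectrum satisfying (1), the sampling error in the persistence exponent has the order of the root-mean-square second difference. This single law covers rough and smooth processes. It confirms two of the three powers predicted by the IIA and replaces the third, for random acceleration, by $3/2$.

For diffusion in two dimensions we have found the exponent and the amplitude at every sampling interval, for both ordinary and alternating persistence. For general spectra, Theorem 1 fixes the order of the error only. We have not shown that $(\theta-\theta_D)/w(\Delta)$ converges, and the coefficient in (28) remains to be found.

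## Appendix A: The Continuum and Infinite-Ring Limits

We use four results of [8]. They apply to spectra that are continuous and positive at the origin and have a finite moment $\int\ln^2(2+|\lambda|)f(\lambda)\,d\lambda$.

- **(a)** The exponent exists and lies in $(0,\infty)$, in continuous and in discrete time (Theorem 1 there).
- **(b)** In either setting, adding a nonnegative spectrum with finite moment that tends to zero at the origin cannot decrease the exponent (Theorem 3).
- **(c)** The exponent is continuous in the distance $\|f-g\|_1+|f(0)-g(0)|$ on families that have uniformly bounded moments and are uniformly bounded above and below near the origin (Theorem 4).
- **(d)** If the spectrum has compact support, then $\theta_D\to\theta$ (Theorem 5).

We first extend (d) to our class. Let $h_i\to0$. By (6), $f_{h_i}\to f$ locally uniformly. For $R\ge2$ define

$$
g_R(\lambda)=f(0)\inf_{i\ge i_R}\frac{f_{h_i}(\lambda)}{f_{h_i}(0)}\qquad(|\lambda|\le R),
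$$

and $g_R=0$ elsewhere. Choose $i_R$ so large that $\pi/h_i>R$ for $i\ge i_R$, and $(1-1/R)f\le g_R\le f$ on $[-R,R]$. The infimum is over an equicontinuous family, so $g_R$ is continuous at the origin, with $g_R(0)=f(0)$.

Multiplying a spectrum by a constant does not change its exponent. Hence (b) shows that $\theta_D(h_i)$ for $f$ is at least that for $g_R$. By (d), $\liminf_i\theta_D(h_i)\ge\theta[g_R]$, and by (c), $\theta[g_R]\to\theta$ as $R\to\infty$. Since $\theta_D\le\theta$, convergence follows.

We next show that, for fixed $h$ and continuous positive $g$, the ring exponent tends to the exponent on the line. If $g\le g'\le(1+\varepsilon)g$, the corresponding $n\times n$ covariance matrices obey the same inequalities, on the ring and on the line. Comparing Gaussian densities, and using the scale invariance of the event $X\ge0$, shows that the persistence probabilities differ by a factor of at most $(1+\varepsilon)^{n/2}$. It therefore suffices to treat a positive trigonometric polynomial $g$, of degree $d$ say.

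Let $p_n$ be the persistence probability for $n$ consecutive sites on the line. Any $n-d$ consecutive ring sites have the same law as on the line, so the ring probability is at most $p_{n-d}$.

For the converse, write $X=Y+\sigma W$, where $W$ is independent unit white noise and $\sigma>0$ is small and fixed. The values of $Y$ on the remaining $d$ sites are independent of $X$ on $n-3d$ consecutive sites. Require $Y\ge-K$ and $\sigma W\ge K$ on those $d$ sites. The ring probability is then at least

$$
\left[p_{n-d}-d\,p_{n-3d}\,e^{-K^2/(2\langle Y^2\rangle)}\right]\mathcal N(-K/\sigma)^d.
$$

By (a), $\ln(p_{n-3d}/p_{n-d})=o(n)$. We can thus choose $K^2=o(n)$ so that the bracket is at least $p_{n-d}/2$. The two exponents coincide.

## Appendix B: Proof of Equations (9) and (10)

Let $g$ be admissible and $1\le k\le1/h$. Equations (4) and (5) give $h\,w(h)^2\lesssim v(k)^2k^{-5}(kh)^{1+\gamma}$. Together with (1), (4) and (8), this yields

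$$
\int_{|\lambda|\le k}\lambda^4g(\lambda)\lesssim v(k)^2,\qquad g(\lambda)\lesssim\frac{v(k)^2}{k^5}\Big(\frac k{|\lambda|}\Big)^{1+\gamma}\quad(|\lambda|\ge k). \tag{B1}
$$

Extend $X$ to a stationary trigonometric polynomial on the continuous ring, with correlator $\int_\lambda g(\lambda)\cos\lambda t$. Split it as $X_<+X_>$, according to whether $|\lambda|\le k$, and set $D(X)=X_<'(0)$. Since $k<\pi/h$, this is a linear functional of the lattice values. It is odd under reflection.

Taylor's formula bounds $|X_<(t)-X_<(0)-tD(X)|/t^2$ by the average of $|X_<''|$ between $0$ and $t$. By the $L^2$ Hardy–Littlewood maximal inequality on the ring and stationarity, the supremum of these averages has mean square $\lesssim\langle X_<''(0)^2\rangle\lesssim v(k)^2$.

By (B1), $X_>$ has variance $\lesssim v(k)^2k^{-4}$. Its increments over $|t|\le1/k$ have variance $\lesssim v(k)^2k^{-4}|kt|^\gamma$. Dudley's entropy bound [21] therefore gives $\langle\max_I|X_>|\rangle\lesssim v(k)k^{-2}$ on every interval $I$ of length $1/k$. On the $j$th such interval beyond $|t|=1/k$ we have $t^{-2}\le k^2/j^2$. Summing over $j$ proves (10).

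For (9), note that $g\lesssim(1+|\lambda|)^{-1-\gamma}$. Dudley's bound then gives $\langle\max_I|X|\rangle\lesssim1$ on unit intervals. Symmetric convex events of a centered Gaussian vector are positively correlated [22], so for large $K$,

$$
\mathrm{Prob}\,(\max|X|\le K)\ge(1-c'/K)^{\lceil L\rceil}.
$$

This gives $\Theta_h[g;-K]\lesssim1/K$. By Jensen's inequality, shifting this symmetric event by the constant $K+1$ multiplies its probability by at least $\exp[-(K+1)^2L/(2g(0))]$. Hence $\Theta_h[g;1]\lesssim1$, and convexity gives $F\le\Theta_h[g;1]-\Theta_h[g;0]\lesssim1$.
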